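# A short proof of Gabriel's theorem on the cyclic theory of quantum Heisenberg manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel found explicit bases of the periodic cyclic homology and cohomology of the smooth quantum Heisenberg manifolds. We give a short proof that uses no Toeplitz extension, excision, bivariant K-theory, Thom isomorphism or computation of K-groups. An identity between 2×2 matrices shows that the total dimension equals that of the de Rham cohomology of the classical Heisenberg manifold, which is six. Linear independence follows from the Maurer–Cartan equation and one curvature computation.

## 1. The theorem

### The algebra

Fix an integer $c\ge1$ and $\mu,\nu\in\mathbb R$. Put $e(t)=e^{2\pi it}$ and $\mathbb T=\mathbb R/\mathbb Z$. An *element of degree* $p\in\mathbb Z$ is a smooth function $F$ on $\mathbb R\times\mathbb T$ with
$$F(x+1,y)=e(-cp(y-p\nu))\,F(x,y).\tag{1}$$
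For $F$ of degree $p$ and $G$ of degree $q$, define elements of degrees $p+q$ and $-p$ by
$$(FG)(x,y)=F(x,y)\,G(x-2p\mu,y-2p\nu),\qquad F^*(x,y)=\overline{F(x+2p\mu,y+2p\nu)}.\tag{2}$$
In degree $p$, set
$$\partial_1=-\partial_x,\qquad \partial_2=-\partial_y-2\pi icp(x-p\mu),\qquad \partial_3=-2\pi ip .$$
These are derivations, $[\partial_1,\partial_2]=-c\,\partial_3$, and $\partial_3$ commutes with $\partial_1$ and $\partial_2$.

The *smooth quantum Heisenberg manifold* $\mathscr D=\mathscr D_{\mu\nu}$ is the Fréchet algebra of sums $F=\sum_pF_p$ for which $\sum_p\|wF_p\|_\infty<\infty$ for every word $w$ in the $\partial_j$. Equivalently, all partial derivatives of $F_p$ decay rapidly in $p$, uniformly on $[0,1]\times\mathbb T$. It has the trace $\tau(F)=\int_{\mathbb T^2}F_0$, and $\tau\circ\partial_j=0$.

The norm of Rieffel's C\*-algebra $D$ [R] lies between $\sup_p\|F_p\|_\infty$ and $\sum_p\|F_p\|_\infty$. Hence $\mathscr D$ is the algebra of smooth vectors in $D$ for the Heisenberg group action generated by the $\partial_j$:
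$$(\alpha_{(r,s,t)}F)_p(x,y)=e\big(-p(t+cs(x-r-p\mu))\big)\,F_p(x-r,y-s).$$
Throughout, cyclic cochains are continuous and tensor products are completed projective tensor products.

### The cocycles

Put
$$\begin{aligned}
\varphi_j(a_0,a_1)&=\tau(a_0\,\partial_ja_1) &&(j=1,2,3),\\
\varphi_{j3}(a_0,a_1,a_2)&=\tau\big(a_0(\partial_ja_1\,\partial_3a_2-\partial_3a_1\,\partial_ja_2)\big) &&(j=1,2),\\
\varphi_{123}(a_0,a_1,a_2,a_3)&=\textstyle\sum\varepsilon_{ijk}\,\tau(a_0\,\partial_ia_1\,\partial_ja_2\,\partial_ka_3).
\end{aligned}$$
These are Hochschild cocycles by the Leibniz rule. For $a_0=1$, integration by parts gives, respectively,
$$0,\qquad -\tau(a_1[\partial_j,\partial_3]a_2),\qquad -\tau\big(a_1([\partial_1,\partial_2]a_2\,\partial_3a_3-\partial_3a_2\,[\partial_1,\partial_2]a_3)\big).$$
All three vanish. The equation $b\varphi(1,a_0,\dots,a_n)=0$ then says that each cocycle is cyclic.

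### The K-classes

Let $U_1=e(x)$ and $U_2=e(y)$, in degree $0$. Choose $\xi_1,\xi_2$ of degree $1$ with $|\xi_1|^2+|\xi_2|^2=1$. For example, take a smooth partition $\chi_1(x)^2+\chi_2(x)^2=1$ on $\mathbb T$ subordinate to two arcs, lift each arc to $\mathbb R$, and extend by (1). Put
$$\eta_k=\alpha_{(2\mu,2\nu,0)}(\xi_k)^*=e(2c\nu(x-\mu))\,\overline{\xi_k}\quad(\text{degree }-1),\qquad U_3=\begin{pmatrix}\xi_1&\eta_2\\-\xi_2&\eta_1\end{pmatrix}.$$
This matrix is pointwise unitary and each of its columns is homogeneous. By (2), it is therefore unitary in $M_2(\mathscr D)$.

For $\mu\ne0$, let $\mathscr N$ be the smooth version of Abadie's module [A1]. For $\nu\neq0$, let $\mathscr N^\dagger$ be the pullback of the corresponding $\mathscr D_{\nu\mu}$-module along the flip $\mathscr D_{\mu\nu}\to\mathscr D_{\nu\mu}$. Both definitions are written out in §6.

**Theorem** (Gabriel [G]). *For all $c\geq 1$ and $\mu,\nu\in\mathbb R$:*

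1. *$(\tau,\varphi_{13},\varphi_{23})$ is a basis of $HP^0(\mathscr D)$.*
2. *$(\varphi_1,\varphi_2,\varphi_{123})$ is a basis of $HP^1(\mathscr D)$.*
3. *$(\operatorname{Ch}U_1,\operatorname{Ch}U_2,\operatorname{Ch}U_3)$ is a basis of $HP_1(\mathscr D)$.*
4. *If $\mu\nu\ne0$, then $(\operatorname{Ch}\mathscr D,\operatorname{Ch}\mathscr N,\operatorname{Ch}\mathscr N^\dagger)$ is a basis of $HP_0(\mathscr D)$.*

We also compute all the pairings, which form the second main result of [G]. Put $\kappa=\sqrt{2\pi i}$, and extend $\tau$ to matrices as $\tau\otimes\operatorname{Tr}$. In Connes's normalization [C2, III.3], a projection $P$ and a unitary $U$ pair with the cocycles by
$$\langle P,\tau\rangle=\tau(P),\qquad \langle P,\varphi_{j3}\rangle=\varphi_{j3}(P,P,P),$$
$$\langle U,\varphi_j\rangle=\frac{\varphi_j(U^*,U)}{\kappa},\qquad\langle U,\varphi_{123}\rangle=\frac{\varphi_{123}(U^*,U,U^*,U)}{6\kappa}.$$
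(Connes writes $U-1$ in place of $U$. This changes nothing, because the $\varphi$'s vanish when an argument is $1$.) The values are
$$
\begin{array}{c|ccc}
&\tau&\varphi_{13}&\varphi_{23}\\\hline
\mathscr D&1&0&0\\
\mathscr N&2|\mu|&-2\pi i\operatorname{sgn}\mu&0\\
\mathscr N^\dagger&2|\nu|&0&-2\pi i\operatorname{sgn}\nu
\end{array}
\qquad
\begin{array}{c|cccc}
&\varphi_1&\varphi_2&\varphi_{123}&\varphi_3\\\hline
U_1&-\kappa&0&0&0\\
U_2&0&-\kappa&0&0\\
U_3&-2c\nu\kappa&2c\mu\kappa&c\kappa^3&0
\end{array}\tag{3}
$$
A few constants differ from those in the preprint of [G]. They are listed at the end of §7.

## 2. Previous work and what is new

Gabriel's proof [G] takes its dimension count from the six-term sequence of Gabriel and Grensing [GG], a relative of Nest's sequence for smooth crossed products [N]. That argument needs a smooth Toeplitz extension, Morita contexts, quasihomomorphisms and Cuntz–Quillen excision. The homology statements also use Abadie's computation of $K_*(D)$ [A2] and a Chern character isomorphism from [GG]. The pairing $\langle U_3,\varphi_{123}\rangle$ takes a full section of [G].

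The shortest general route to such dimension counts that I know is Neshveyev's proof that $HP^*$ is invariant under Rieffel deformation [Ne]. It rests on the Elliott–Natsume–Nest Thom isomorphism [ENN]. It is stated for isometric actions, whereas the flow needed here grows polynomially in the Fréchet seminorms. For noncommutative tori and cocycle twists there are also proofs through the Gauss–Manin connection [Y, CY].

The present proof makes two main simplifications.

* **The dimension count (§3).** We compare the cyclic complexes of a graded algebra and of its twist directly, by an explicit matrix. This replaces all the machinery above and treats homology and cohomology together. The mapping cone we use is an elementary substitute for the crossed product in [Ne].
* **The top pairing (§5).** It follows in three lines from the Maurer–Cartan equation.

The description of $D$ as a twist is due to Abadie and Exel [AE]; we verify its smooth version in §4. For the even pairings we use a connection, as in [G] and [K]. An explicit frame replaces the appeal to Abadie's results on projectivity and traces.

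### Standard facts used

For a unital Fréchet algebra $A$, let $C(A)=\prod_{n\ge0}A\hat\otimes(A/\mathbb C)^{\hat\otimes n}$, with differential $b+B$. Its homology is $HP_*(A)=HP_0\oplus HP_1$. The homology of its continuous dual is $HP^*(A)=HP^0\oplus HP^1$. The pairings of §1 are the pairings of Chern characters with classes in $HP^*$, up to nonzero constants depending only on the degree [L, §8.3].

We use two classical theorems.

**(A) The Cartan homotopy formula** [L, §4.1]. If $\delta$ is a continuous derivation of $A$, then
$$L_\delta(a_0,\dots,a_n)=\sum_j(a_0,\dots,\delta a_j,\dots,a_n)$$
is null-homotopic on $C(A)$. The homotopy is given in each degree by a finite formula in $\delta$, products, permutations and insertion of $1$. In particular, it is continuous.

**(B) Connes's theorem** ([C1, Part II, Theorem 46]; see also [T] for homology). For a closed manifold $M$, the spaces $HP_*(C^\infty(M))$ and $HP^*(C^\infty(M))$ are the total de Rham cohomology and homology of $M$, respectively.

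## 3. Twisting preserves the total dimension

Let $A$ be a unital Fréchet algebra graded by a smooth circle action. Thus $a=\sum_pa_p$, and $\sum_p(1+|p|)^k\|a_p\|$ is a continuous seminorm for every $k$ and every continuous seminorm $\|\cdot\|$.

Let $\sigma_s$ be a smooth one-parameter group of degree-preserving automorphisms, with generator $\delta$. Assume it has *polynomial growth*: for each continuous seminorm there are an integer $m$ and a continuous seminorm $\|\cdot\|'$ such that $\|\sigma_sa\|\le(1+|s|)^m\|a\|'$.

Put $\sigma=\sigma_1$. The *twist* $A^\sigma$ [Z] is the space $A$ with the product
$$a*a'=a\,\sigma^p(a')\qquad(\deg a=p).$$

**Proposition.** $\dim HP_*(A^\sigma)=\dim HP_*(A)$ *and* $\dim HP^*(A^\sigma)=\dim HP^*(A)$.

*Proof.* **Step 1: reduce to weight zero.** The *weight* of a homogeneous tensor $(a_0,\dots,a_n)$ with degrees $p_0,\dots,p_n$ is $\sum p_j$. The complex $C(A)$ is the direct sum of its weight-zero part $W$ and a complementary subcomplex. On the complement, multiplication by the weight is continuously invertible. It is also null-homotopic, by (A) applied to the derivation $a\mapsto\sum pa_p$. So the complement is contractible, and we may replace $C(A)$ by $W$.

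Let $\sigma_s$ act diagonally on tensors. By (A) again,
$$\sigma-1=L_\delta\int_0^1\sigma_s\,ds$$
is null-homotopic on $W$.

All of this applies equally to $A^\sigma$, since the $\sigma_s$ are automorphisms of $A^\sigma$ too. We thus have one space $W$ with two differentials, $d$ from $A$ and $d^\sigma$ from $A^\sigma$. The map $\sigma-1$ is null-homotopic for both.

**Step 2: interpolate between the differentials.** Let $W_{\rm alg}$ be the span of the homogeneous tensors of weight zero, and let $z$ be an indeterminate. In the formula for $b+B$, insert a factor $z^p$ whenever a letter of degree $p$ moves from the back to the front:
$$\begin{aligned}
d(z)(a_0,\dots,a_n)={}&\sum_{j=0}^{n-1}(-1)^j(a_0,\dots,a_ja_{j+1},\dots,a_n)+(-1)^nz^{p_n}(a_na_0,a_1,\dots,a_{n-1})\\
&+\sum_{j=0}^n(-1)^{nj}z^{p_j+\dots+p_n}(1,a_j,\dots,a_n,a_0,\dots,a_{j-1}).
\end{aligned}$$
The first line is absent for $n=0$. This defines a $\mathbb C[z^{\pm1}]$-linear operator on $W_{\rm alg}[z^{\pm1}]$, with $d(1)=d$.

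We have $d(z)^2=0$. Indeed, a full turn of the letters contributes $z^{p_0+\dots+p_n}=1$. So a term of $d(z)^2$ whose letters end in the order $a_j,\dots,a_n,a_0,\dots,a_{j-1}$ carries the factor $z^{p_j+\dots+p_n}$, however it arose. The identity $(b+B)^2=0$ holds for free letters, by cancellation of identical words. Identical words carry the same factor, so they still cancel.

The operator $\sigma$ commutes with the coefficients of $d(z)$, so we may substitute $z=\sigma$. Put $d'=d(\sigma)$, and define the invertible map
$$\Theta(a_0,\dots,a_n)=(a_0,\ \sigma^{p_0}a_1,\ \sigma^{p_0+p_1}a_2,\ \dots,\ \sigma^{p_0+\dots+p_{n-1}}a_n).$$
Then
$$\Theta\,d^\sigma=d'\,\Theta.\tag{4}$$
To check this, take a term with letters in the order $a_j,\dots,a_n,a_0,\dots,a_{j-1}$. On the left of (4), the exponent of $\sigma$ on $a_k$ is the total degree of the letters now preceding it. On the right, it is $(p_j+\dots+p_n)+(p_0+\dots+p_{k-1})$. These agree because the weight is zero.

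**Step 3: divide by $z-1$.** Put
$$Q(z)=\frac{d(z)-d}{z-1}.$$
This replaces each $z^r$ in $d(z)$ by the Laurent polynomial $(z^r-1)/(z-1)$. We have
$$(z-1)\big(d\,Q(z)+Q(z)\,d(z)\big)=d(z)^2-d^2=0.$$
Multiplication by $z-1$ is injective on $W_{\rm alg}[z^{\pm1}]$, so we may cancel it. Substituting $z=\sigma$ and writing $Q=Q(\sigma)$, we get
$$d'=d+(\sigma-1)Q,\qquad dQ+Qd'=0.\tag{5}$$

The operators $\Theta^{\pm1}$, $d'$ and $Q$ extend continuously to $W$. Indeed, fix $n$ and put $\ell=\sum|p_j|$. On the component of multidegree $(p_0,\dots,p_n)$, each operator is a sum of $O(1+\ell)$ terms built from fixed continuous maps and powers $\sigma^k$ with $|k|\le\ell$. Its bounds therefore grow polynomially in $\ell$, while the components of a chain decay rapidly.

Thus (4) and (5) hold on $W$. Since $\Theta$ commutes with $\sigma$, the map $\sigma-1$ is null-homotopic for $d'$ as well.

**Step 4: compare the cones.** The relations (5) say that, on $W\oplus W$,
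$$\begin{pmatrix}d&\sigma-1\\0&-d\end{pmatrix}\begin{pmatrix}1&0\\Q&1\end{pmatrix}=\begin{pmatrix}1&0\\Q&1\end{pmatrix}\begin{pmatrix}d'&\sigma-1\\0&-d'\end{pmatrix}.$$
So the mapping cones of $\sigma-1$ on $(W,d)$ and on $(W,d')$ are isomorphic.

Both cones split: if $\sigma-1=dh+hd$, conjugation by $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ removes the off-diagonal entry, and likewise for $d'$. With (4), this gives a topological isomorphism
$$(W,d)\oplus(W,-d)\;\cong\;(W,d^\sigma)\oplus(W,-d^\sigma).$$
Take the dimension of the homology, or of the homology of the continuous dual, and divide by two. ∎

## 4. The total dimension is six

The Fourier series $\sum_pf_p(x,y)e(pt)$ identifies $A=\mathscr D_{00}$ with $C^\infty(M)$, where
$$M=(\mathbb R\times\mathbb T^2)\big/\big((x,y,t)\sim(x+1,y,t+cy)\big).$$
This mapping torus is a closed, connected, orientable 3-manifold with $H_1(M;\mathbb Z)=\mathbb Z^2\oplus\mathbb Z/c$. By Poincaré duality, its Betti numbers are $1,2,2,1$.

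The flow of the vector field $2\mu\partial_1+2\nu\partial_2$ on $M$ acts in degree $p$ by
$$(\sigma_sf)(x,y)=e\big(-2c\nu ps(x-s\mu)\big)\,f(x-2s\mu,y-2s\nu).$$
It preserves degrees and sup norms, and
$$\partial_1\sigma_s=\sigma_s(\partial_1-2c\nu s\,\partial_3),\qquad \partial_2\sigma_s=\sigma_s(\partial_2+2c\mu s\,\partial_3).$$
Hence it has polynomial growth.

Put $\psi_p(x)=c\nu p^2(x-\tfrac23p\mu)$. Multiplication by $e(\psi_p)$ in degree $p$ turns condition (1) for $\mathscr D_{00}$ into condition (1) for $\mathscr D_{\mu\nu}$. It is an isomorphism of Fréchet spaces, because the derivatives of $e(\pm\psi_p)$ grow polynomially in $p$. The identity
$$\psi_p(x)+\psi_q(x-2p\mu)=\psi_{p+q}(x)-2c\nu pq(x-p\mu)$$
says that it carries the product $f\,\sigma^p(g)$ to the product (2). Thus $\mathscr D\cong A^\sigma$. The Proposition and (B) give
$$\dim HP_*(\mathscr D)=\dim HP^*(\mathscr D)=6.\tag{6}$$

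## 5. The odd pairings

For a unitary $U$, put $\omega_j=U^*\partial_jU$. Since $\partial_jU^*\,\partial_kU=-\omega_j\omega_k$,
$$\langle U,\varphi_j\rangle=\frac{\tau(\omega_j)}\kappa,\qquad\langle U,\varphi_{123}\rangle=-\frac1{6\kappa}\sum\varepsilon_{ijk}\,\tau(\omega_i\omega_j\omega_k)=-\frac{\tau(\omega_3[\omega_1,\omega_2])}{2\kappa}.$$
The relation $[\partial_1,\partial_2]=-c\,\partial_3$ gives the Maurer–Cartan equation
$$[\omega_1,\omega_2]=-c\,\omega_3-\partial_1\omega_2+\partial_2\omega_1.$$
If $\omega_3$ is a constant matrix, then $\tau(\omega_3\,\partial_j\omega_k)=0$, and so
$$\langle U,\varphi_{123}\rangle=\frac{c\,\tau(\omega_3^2)}{2\kappa}.\tag{7}$$

For $U_k$ with $k=1,2$, we have $\omega_j=-2\pi i\,\delta_{jk}$. This gives the first two rows of the odd table.

The columns of $U_3$ have degrees $1$ and $-1$, so $\omega_3=-2\pi i\operatorname{diag}(1,-1)$. Hence $\langle U_3,\varphi_3\rangle=0$, and (7) gives $\langle U_3,\varphi_{123}\rangle=c\kappa^3$.

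For the last two entries, (2) gives, with pointwise products,
$$\tau(\omega_j)=\int_{\mathbb T^2}\sum_k\big(\overline{\xi_k}\,\partial_j\xi_k+\overline{\eta_k}\,\partial_j\eta_k\big)\qquad(j=1,2).$$
Differentiating $\eta_k=e(2c\nu(x-\mu))\overline{\xi_k}$ yields
$$\overline{\eta_k}\,\partial_j\eta_k=\xi_k\,\overline{\partial_j\xi_k}+\lambda_j|\xi_k|^2,\qquad\lambda_1=-4\pi ic\nu,\quad\lambda_2=4\pi ic\mu.$$
The integrand is therefore $\partial_j(|\xi_1|^2+|\xi_2|^2)+\lambda_j=\lambda_j$. So $\langle U_3,\varphi_j\rangle=\lambda_j/\kappa$, which completes the odd table.

## 6. The even pairings

The row of $\mathscr D$ is immediate, with $P=1$.

### The module $\mathscr N$

Let $\mu\neq0$. Abadie's Hilbert $D$-module $N$, in the conventions of [G], is the completion of $E=C_c^\infty(\mathbb R\times\mathbb T)$ with
$$\begin{aligned}
(f\cdot F)(x,y)&=\sum_pf(x+2p\mu,y+2p\nu)\,F_p(x+2p\mu,y+2p\nu),\\
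(f|g)_p(x,y)&=\sum_{n\in\mathbb Z}e(cnp(y-p\nu))\,\overline{f(x+n,y)}\,g(x+n-2p\mu,y-2p\nu).
\end{aligned}$$
Here $F$ and the inner product $(f|g)$ lie in the subalgebra $\mathscr D_{\rm fin}$ of finite sums of homogeneous elements. The smooth version $\mathscr N$ is the finitely generated projective $\mathscr D$-module with completion $N$. It is unique up to isomorphism because $\mathscr D$, being an algebra of smooth vectors, is dense and closed under holomorphic functional calculus. We now exhibit it.

Choose real functions $f_1,\dots,f_m\in C_c^\infty(\mathbb R)$, each supported in an interval of length less than $1$, with
$$\sum_{k}\sum_pf_k(x+2p\mu)^2=1.$$
To obtain them, take bump functions with no common zero on $[0,2|\mu|]$ and divide by the square root of this periodic sum. Since $f_k(x)f_k(x+n)=0$ for integers $n\ne0$,
$$\sum_kf_k\cdot(f_k|g)=\sum_{k,p}f_k(x+2p\mu)^2\,g=g.$$
Thus $P=\big((f_k|f_l)\big)_{k,l}$ is a projection, and $g\mapsto\big((f_k|g)\big)_k$ identifies $E$ isometrically with $P\mathscr D_{\rm fin}^m$. So $\mathscr N\cong P\mathscr D^m$, and
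$$\tau(P)=\sum_k\int_{\mathbb R}f_k^2=2|\mu|.$$

Define operators on $E$ by
$$\nabla_1=-\partial_x,\qquad\nabla_2=-\partial_y+\frac{\pi ic\,x^2}{2\mu},\qquad\nabla_3=\frac{\pi ix}{\mu}.$$
They satisfy $\nabla_j(f\cdot F)=(\nabla_jf)\cdot F+f\cdot\partial_jF$. To see this, note that for any function $h(x)$,
$$h\,(f\cdot F)-(hf)\cdot F=f\cdot F',\qquad F'_p=\big(h(x-2p\mu)-h(x)\big)F_p.$$
For the multipliers in $\nabla_2$ and $\nabla_3$, the bracket equals $-2\pi icp(x-p\mu)$ and $-2\pi ip$, as required.

On $P\mathscr D_{\rm fin}^m$ we therefore have $\nabla_j=P\partial_j+\Gamma_j$ for matrices $\Gamma_j=P\Gamma_jP$. Using $P(\partial_jP)P=0$, we find
$$[\nabla_j,\nabla_3]=P[\partial_jP,\partial_3P]+P(\partial_j\Gamma_3-\partial_3\Gamma_j)P+[\Gamma_j,\Gamma_3].$$
The last term has trace zero. So does the middle one, since
$$\tau(P\,\partial_j\Gamma_k)=-\tau((\partial_jP)\Gamma_k)=-\tau(P(\partial_jP)P\,\Gamma_k)=0.$$
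Hence $\langle P,\varphi_{j3}\rangle=\tau([\nabla_j,\nabla_3])$. But $[\nabla_1,\nabla_3]=-\pi i/\mu$ and $[\nabla_2,\nabla_3]=0$ on $E$. Therefore
$$\langle\mathscr N,\varphi_{13}\rangle=-\frac{\pi i}\mu\,\tau(P)=-2\pi i\operatorname{sgn}\mu,\qquad\langle\mathscr N,\varphi_{23}\rangle=0.$$

### The module $\mathscr N^\dagger$

The flip $\Phi:\mathscr D_{\mu\nu}\to\mathscr D_{\nu\mu}$ sends $F$ of degree $p$ to the element of degree $-p$ given by
$$(\Phi F)(x,y)=e(\theta_p(x,y))\,F(-y,-x),\qquad\theta_p=cp(x+p\nu)(y+p\mu)+\tfrac13c\mu\nu(p^3-p).$$
Substitution shows that $\Phi F$ is periodic in $y$ and satisfies (1) for $\mathscr D_{\nu\mu}$. The identity
$$\theta_{p+q}(x,y)=\theta_p(x,y)+\theta_q(x+2p\nu,y+2p\mu)$$
shows that $\Phi$ preserves products and adjoints. In the generating degrees $0$ and $1$, it is the map used in [G].

Use primes for objects over $\mathscr D_{\nu\mu}$. Differentiation gives
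$$\partial_1'\Phi=-\Phi\partial_2,\qquad\partial_2'\Phi=-\Phi\partial_1,\qquad\partial_3'\Phi=-\Phi\partial_3.$$
In each degree $\Phi$ is bijective and preserves the sup norm, so it is an isomorphism of Fréchet algebras. Moreover,
$$\Phi^*\tau'=\tau,\qquad\Phi^*\varphi_{13}'=\varphi_{23},\qquad\Phi^*\varphi'_{23}=\varphi_{13}.\tag{8}$$
For $\nu\ne0$, the module $\mathscr N^\dagger$ is by definition $\mathscr N'$ with $\mathscr D$ acting through $\Phi$. It is represented by $\Phi^{-1}(P')$. By (8), its row in (3) is the row of $\mathscr N'$ with the last two entries exchanged. This completes the even table.

## 7. Proof of the Theorem

By (3), the pairing matrix of $(U_1,U_2,U_3)$ with $(\varphi_1,\varphi_2,\varphi_{123})$ is triangular with nonzero diagonal. If $\mu\nu\ne0$, the same holds for $(\mathscr D,\mathscr N,\mathscr N^\dagger)$ and $(\tau,\varphi_{13},\varphi_{23})$.

For arbitrary $\mu,\nu$, there are still three projections whose pairing matrix with $(\tau,\varphi_{13},\varphi_{23})$ is invertible. Indeed, this property is unchanged by $\nu\mapsto\nu+1$, which alters neither the algebra nor $\tau$ nor the $\partial_j$. By (8), it is also unchanged by exchanging $\mu$ and $\nu$. These two moves reduce every case to $\mu\nu\ne0$.

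An invertible pairing matrix makes both the three cocycles and the three Chern characters linearly independent. So each of $HP^0$, $HP^1$, $HP_0$ and $HP_1$ has dimension at least $3$. By (6), each has dimension exactly $3$, and the four families in the Theorem are bases. ∎

**Comparison of constants.** The November 2010 preprint of [G] differs from the above in the following places. I have not compared with the journal version. None of these differences affects the Theorem.

* It prints $x$ in place of $x-p\mu$ in $\partial_2$, and correspondingly in $\alpha$. The term $p\mu$ is needed for $\partial_2$ to be a derivation of (2). Omitting it from $\alpha$ multiplies the second column of $U_3$ by a constant phase, which does not change the class of $U_3$.
* Its even table omits the absolute values and the factors $\operatorname{sgn}\mu$, $\operatorname{sgn}\nu$. It also has $+2\pi i$ for $\langle\mathscr N^\dagger,\varphi_{23}\rangle$. The sign in (3) reflects the cancellation of two minus signs in (8).
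* It has $-c\kappa^3/3$ for $\langle U_3,\varphi_{123}\rangle$, where (7) gives $c\kappa^3$.

## References

[A1] B. Abadie, *"Vector bundles" over quantum Heisenberg manifolds*, in Algebraic Methods in Operator Theory, Birkhäuser, 1994.

[A2] B. Abadie, *Generalized fixed-point algebras of certain actions on crossed products*, Pacific J. Math. 171 (1995).

[AE] B. Abadie and R. Exel, *Deformation quantization via Fell bundles*, arXiv:funct-an/9706005.

[C1] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).

[C2] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[CY] S. Chakraborty and M. Yamashita, *Tracing cyclic homology pairings under twisting of graded algebras*, arXiv:1709.03337.

[ENN] G. Elliott, T. Natsume and R. Nest, *Cyclic cohomology for one-parameter smooth crossed products*, Acta Math. 160 (1988).

[G] O. Gabriel, *K-theory, cyclic cohomology and pairings for quantum Heisenberg manifolds*, J. Noncommut. Geom. 7 (2013), 301–333; arXiv:1011.6287.

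[GG] O. Gabriel and M. Grensing, *Six-term exact sequences for smooth generalized crossed products*, arXiv:1111.2154.

[K] S. Kang, *The Yang–Mills functional and Laplace's equation on quantum Heisenberg manifolds*, arXiv:0904.4291.

[L] J.-L. Loday, *Cyclic Homology*, Springer, 1992.

[N] R. Nest, *Cyclic cohomology of crossed products with $\mathbb Z$*, J. Funct. Anal. 80 (1988).

[Ne] S. Neshveyev, *Smooth crossed products of Rieffel's deformations*, arXiv:1307.2016.

[R] M. Rieffel, *Deformation quantization of Heisenberg manifolds*, Comm. Math. Phys. 122 (1989).

[T] N. Teleman, *Microlocalisation de l'homologie de Hochschild*, C. R. Acad. Sci. Paris Sér. I 326 (1998).

[Y] A. Yashinski, *The Gauss–Manin connection and noncommutative tori*, arXiv:1210.4531.

[Z] J. J. Zhang, *Twisted graded algebras and equivalences of graded categories*, Proc. London Math. Soc. 72 (1996).
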